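\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Am{{\rm Am}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Dih{{\rm Dih}}
\def\rk{{\rm rk}}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill$\Box$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{dt}[thm]{Definition}

\begin{document}
\title{Differentiable Invariance of Rationality over Function Fields and of Linearizability in the Cremona Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A complex surface which is diffeomorphic to a rational one is rational. This theorem is due to Friedman and Qin [11], and Okonek and Teleman derived it from the monopole equations [20]. It has two natural refinements. For a family of surfaces one asks whether the generic fibre is rational over the function field of the base. For a surface with a finite group of automorphisms one asks whether the action is {\sl linearizable}, i.e.\ birational to an action on $\P^2$. Both properties often fail for surfaces which are rational over $\C$.

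Our aims are:\\
- to attach to such a surface a positive definite lattice, which is a topological invariant and changes only by root lattices of type $A$ under birational maps\\
- to prove that rationality of the generic fibre, over a base of any dimension, depends only on the underlying differentiable fibre bundle (Theorem 3.5)\\
- to prove that linearizability depends only on the underlying differentiable action (Theorem 4.7).

\medskip

Neither theorem assumes minimality or that the diffeomorphism respects the canonical class. The second is sharp in the sense that the differentiable action does not determine the equivariant deformation type (Proposition 4.8).

Algebraic answers to both questions are known. Rationality over a non-closed field was settled by Segre, Manin and Iskovskikh [18], [14], [15]. The linearizable actions were listed by Pinardin, Sarikyan and Yasinsky [21], building on [8]. The negative parts of these results come from the Noether--Fano inequality and the classification of Sarkisov links, which depend on the canonical class and on the complex structure. On the topological side, we know of the real case (Comessatti's theorem and [7]), of Chen's work on cyclic actions on Hirzebruch surfaces [4], and of the symplectic results in [5].

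We replace the analysis of links by Eichler's theorem on the unique decomposition of definite lattices. The idea is modelled on the way Clemens and Griffiths [6] use the unique decomposition of principally polarized abelian varieties. Categorical invariants in the same spirit were constructed in [1], [10].

Gauge theory enters only through Theorem 1.1. All results concern surfaces. We do not settle the corresponding problem in higher dimension, the symplectic invariance of the Kodaira dimension (see [23]).

\section{Rational surfaces with symmetries}

\begin{thm} {\rm [11], [20, Theorem 4.1]}
Let $X$ and $Y$ be diffeomorphic compact complex surfaces. If $X$ is rational, so is $Y$.
\end{thm}

No hypothesis on orientations is needed. Indeed, $Y$ is simply connected, hence K\"ahler, and it inherits a metric of positive scalar curvature, so $b_2^+(Y)=1$ [22]. If the diffeomorphism reverses the orientation, then $b_2=2$. In that case $X$ is a Hirzebruch surface and has an orientation-reversing diffeomorphism of its own.

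\begin{dt}
A $\Gamma$-surface is one of the following.\hfill\break
1. (Arithmetic case) A smooth projective surface $X$ over a field $k$ of characteristic $0$ such that $\bar X=X_{\bar k}$ is rational. Here $\Gamma=\Gal(\bar k/k)$.\hfill\break
2. (Geometric case) A smooth projective rational surface $X=\bar X$ over $\C$ with a faithful action of a finite group $\Gamma$.
\end{dt}

Maps of $\Gamma$-surfaces are understood to be defined over $k$, respectively equivariant. In both cases $\Gamma$ acts by isometries on $M(X):=\Pic(\bar X)$. We call $X$ {\sl minimal} if every birational morphism from $X$ to a $\Gamma$-surface is an isomorphism. We need the following classical facts.

\begin{thm} {\rm [18], [14], [15], [8]}\hfill\break
1. Two birational $\Gamma$-surfaces are dominated by a third. Every birational morphism of $\Gamma$-surfaces is a composition of blow ups of $\Gamma$-orbits.\hfill\break
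2. A minimal $\Gamma$-surface is a del Pezzo surface with $\rk\, M^\Gamma=1$, or a conic bundle with $\rk\, M^\Gamma=2$.\hfill\break
3. If $X$ is minimal and $K_X^2\geq 5$, then $\bar X$ is $\P^2$, or a Hirzebruch surface $\F_n$, or a del Pezzo surface of degree $5$ or $6$ with $\rk\, M^\Gamma=1$.\hfill\break
4. In the arithmetic case, a minimal surface with $K_X^2\geq5$ and $X(k)\ne\emptyset$ is rational over $k$. A del Pezzo surface of degree $5$ always has a $k$-point.
\end{thm}

\section{The definite lattice of a $\Gamma$-surface}

A non-zero lattice is {\sl indecomposable} if it is not the orthogonal sum of two non-zero sublattices. The root lattices $A_n$ $(n\geq1)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ are indecomposable and pairwise non-isometric.

\begin{thm} {\rm (Eichler [9]; see [19, II.6.4])}
A positive definite lattice is the orthogonal sum of indecomposable sublattices, and the set of these sublattices is unique.
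\end{thm}

We call them the {\sl components} of the lattice. Every isometry maps components to components.

\begin{dt}
For a $\Gamma$-surface $X$, let $R(X)$ be the orthogonal complement of $M(X)^\Gamma$ in $M(X)$, endowed with the negative of the intersection form.
\end{dt}

Since $M(X)^\Gamma$ contains an ample class, $R(X)$ is positive definite by the Hodge index theorem. The group $\Gamma$ acts on it without non-zero invariants. The canonical class does not enter the definition.

For a finite transitive $\Gamma$-set $Z$ put
$$A_Z:=\Big\{(n_z)\in\Z^Z\ \Big|\ \sum n_z=0\Big\}\ .$$
This is $0$ if $|Z|=1$, and the root lattice $A_{|Z|-1}$ otherwise.

\begin{lm}
If $X'$ is the blow up of $X$ in an orbit $Z$, then $R(X')=R(X)\oplus A_Z$, orthogonally and equivariantly.
\end{lm}
\pf We have $M(X')=M(X)\oplus\bigoplus_{z\in Z}\Z E_z$, and the invariant part is $M(X)^\Gamma\oplus\Z\sum_z E_z$. Take orthogonal complements.
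\qed

\begin{pr}
Let $X$ be a $\Gamma$-surface and let $X_0$ be any minimal $\Gamma$-surface birational to $X$.\hfill\break
1. If $K_{X_0}^2\geq5$, then all components of $R(X)$ have type $A$.\hfill\break
2. If $K_{X_0}^2\leq4$, then exactly one component of $R(X)$ does not have type $A$. It is equivariantly isometric to $R(X_0)$.
\end{pr}
\pf By Theorem 1.3.1, Lemma 2.3 and Theorem 2.1, the components which are not of type $A$ are the same for $X$ and for $X_0$. It remains to compute $R(X_0)$.

If $\rk\, M^\Gamma=1$, then $R(X_0)=K^\perp$. This lattice is well known [18]:
$$\begin{array}{c|cccccccc}
K^2&1&2&3&4&5&6&8&9\\ \hline
R&E_8&E_7&E_6&D_5&A_4&A_2\oplus A_1&A_1&0
\end{array}$$
Here degree $8$ means $\P^1\times\P^1$, since $\F_1$ and the surface of degree $7$ are never minimal.

Let now $X_0$ be a conic bundle with $\rk\, M^\Gamma=2$, with fibre class $F$ and $r=8-K^2$ singular fibres. Then $R(X_0)=\langle K,F\rangle^\perp$. Choose a component $E_i$ in each singular fibre, so that $F,E_1,\dots,E_r$ is a basis of $F^\perp$. The class $aF+\sum n_iE_i$ has square $-\sum n_i^2$, and it is orthogonal to $K$ iff $2a+\sum n_i=0$. Hence $R(X_0)=D_r$ for $r\geq 4$. If $r\leq3$, then $r=0$ by Theorem 1.3.3, and $R(X_0)=0$.
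\qed

Since $R(\P^2)=0$, this already gives the theorem of Segre, Manin and Iskovskikh that a minimal $\Gamma$-surface with $K^2\leq4$ is not birational to $\P^2$.

\begin{lm}
Let $X$, $Y$ be $\Gamma$-surfaces, and let $M(X)\to M(Y)$ be an equivariant isomorphism which preserves the intersection form up to sign. Then $R(X)$ and $R(Y)$ are equivariantly isometric.
\end{lm}
\pf This is clear if the sign is $+$. If it is $-$, then both lattices have signature $(1,1)$, so $\bar X$ and $\bar Y$ are Hirzebruch surfaces. For such a surface either $\Gamma$ acts trivially on $M$ and $R=0$, or $\Gamma$ exchanges the rulings of $\P^1\times\P^1$ and $R=A_{\Gamma/\Gamma_0}$, where $\Gamma_0$ is the kernel of the action on $M$.
\qed

\section{Rationality over function fields}

We begin with the arithmetic case over any field $k$ of characteristic $0$. For a finite extension $k'\subset\bar k$ of $k$ there is an exact sequence
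$$0\longrightarrow\Pic(X_{k'})\longrightarrow M(X)^{\Gal(\bar k/k')}\longrightarrow{\rm Br}(k')\ ,\eqno{(1)}$$
whose last map vanishes if $X(k')\neq\emptyset$. An invariant class is {\sl defined over} $k'$ if it lies in $\Pic(X_{k'})$. We call $X$ {\sl unobstructed} if, for every $k'$, all invariant classes are defined over $k'$. This property passes to finite extensions. It also passes to blow downs, because divisors can be pushed forward.

The next lemma is classical (cf.\ [1]).

\begin{lm}
A minimal unobstructed surface $X$ with $K_X^2\geq5$ is rational over $k$.
\end{lm}
\pf By Theorem 1.3.4 it suffices to find a $k$-point, and the case of degree $5$ is settled. If $\bar X=\P^2$, then ${\cal O}(1)$ is defined over $k$, so $X=\P^2_k$.

Let $\bar X=\F_n$. If $\Gamma$ acts trivially on $M(X)$, then the fibre class and the class of a section are defined over $k$. We obtain a conic over $k$ with a line bundle of degree $1$, hence a point. Otherwise $n=0$ and the two rulings are defined over a quadratic extension $k'$. A line over $k'$ in one ruling meets its conjugate in a single point, which is a $k$-point.

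Let the degree be $6$. The $(-1)$-curves form a hexagon, whose complement $U$ is a torsor under a torus $T$ [18, \S30]. Over an extension of degree at most $2$, a triple of disjoint sides is invariant and can be contracted. Over an extension of degree $1$ or $3$, the same holds for a pair of opposite sides. By the previous cases $X$ is rational over both extensions, so $U$ has points over both. By restriction and corestriction, the class of $U$ in $H^1(k,T)$ is killed by $2$ and by $3$. Hence $U(k)\ne\emptyset$.
\qed

Let now $B$ be a smooth connected complex algebraic variety and $k=\C(B)$. A {\sl family of surfaces} over $B$ is a smooth projective morphism $f:{\cal X}\to B$ with connected fibres of dimension $2$. We write $X$ for the generic fibre.

Suppose that the closed fibres are rational. Then $\bar X$ is rational as well. The relative Picard scheme is \'etale over $B$, and its underlying covering space is that of the local system $R^2f_*\Z$. Thus $M(X)=H^2({\cal X}_b,\Z)$, and $\Gamma$ acts through the finite monodromy group.

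Every finite extension $k'$ of $k$ is the function field of a connected variety $V$ which is \'etale over $B$, and then
$$M(X)^{\Gal(\bar k/k')}=H^0(V,R^2f_*\Z)\ .$$
Let $e\in H^4({\cal X}_V,\Z)$ be the Euler class of the vertical tangent bundle.

\begin{dt}
A class $D\in H^0(V,R^2f_*\Z)$ is balanced if, after replacing $V$ by a non-empty Zariski open subset, there is a class $\delta\in H^2({\cal X}_V,\Z)$ which restricts to $D$ on the fibres and satisfies
$$f_*(\delta\cup e)=0\quad\hbox{in } H^2(V,\Q)\ .$$
\end{dt}

This condition involves only the variety $B$ and the differentiable bundle ${\cal X}\to B$. It does not depend on the orientation of the fibres.

\begin{lm}
$D$ is defined over $\C(V)$ iff it is balanced.
\end{lm}
\pf We shrink $V$ whenever convenient. If $L$ is an algebraic line bundle on ${\cal X}_V$, then $f_*(c_1(L)\cup e)=f_*(c_1(L)c_2(T_f))$ is the class of a divisor on $V$. It vanishes after shrinking. So classes defined over $\C(V)$ are balanced.

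Conversely, let $\delta$ be as in the definition. The Brauer group is a torsion group, so by (1) some multiple $mD$, $m>0$, is the class of an algebraic line bundle $N$ on ${\cal X}_V$. We may assume that $f_*(c_1(N)\cup e)=0$.

The class $m\delta-c_1(N)$ vanishes on the fibres, and the fibres are simply connected. Hence it equals $f^*a$ for some $a\in H^2(V,\Z)$. Multiplying by $e$ and integrating over the fibres gives $\chi_{\rm top}({\cal X}_b)\,a=0$ in $H^2(V,\Q)$. So $a$ is a torsion class, say the Bockstein of an element of
$$H^1(V,\Z/n)=H^1_{\rm et}(V,\mu_n)\ .$$
It is therefore the Chern class of an algebraic line bundle, and it vanishes after shrinking.

Now $c_1(N)=m\delta$. The Kummer sequence and the comparison theorem give an injection
$$\Pic({\cal X}_V)/m\hookrightarrow H^2({\cal X}_V,\Z/m)\ ,$$
so $N=L^{\otimes m}$ for an algebraic line bundle $L$. Since $M(X)$ is torsion free, $L$ has class $D$.
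\qed

\begin{pr}
The generic fibre of a family of surfaces $f:{\cal X}\to B$ is rational over $\C(B)$ iff the following three conditions hold.\hfill\break
1. A fibre ${\cal X}_b$ is diffeomorphic to a rational surface.\hfill\break
2. The orthogonal complement of the monodromy invariants in $H^2({\cal X}_b,\Z)$ is, up to sign, an orthogonal sum of root lattices of type $A$.\hfill\break
3. For every connected $V$ \'etale over $B$, all classes in $H^0(V,R^2f_*\Z)$ are balanced.
\end{pr}
\pf Suppose $X$ is rational over $k=\C(B)$. Then the general closed fibre is rational, which gives 1. Proposition 2.4 gives 2. Since $X(k)\ne\emptyset$, the surface $X$ is unobstructed, and Lemma 3.3 gives 3.

Conversely, all closed fibres are diffeomorphic to each other, so by 1 and Theorem 1.1 they are rational. Thus $X$ is a $\Gamma$-surface. Choose a birational morphism onto a minimal surface $X_0$. By 2 and Proposition 2.4 we have $K_{X_0}^2\geq5$. By 3 and Lemma 3.3 the surface $X$, and hence $X_0$, is unobstructed. Now apply Lemma 3.1.
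\qed

\begin{thm}
Let ${\cal X}\to B$ and ${\cal Y}\to B$ be families of surfaces, and suppose that there is a diffeomorphism ${\cal X}\to{\cal Y}$ over $B$. If the generic fibre of ${\cal X}$ is rational over $\C(B)$, then so is the generic fibre of ${\cal Y}$.
\end{thm}
\pf Conditions 1 and 3 of Proposition 3.4 depend only on the differentiable bundle. In particular both generic fibres are $\Gamma$-surfaces, and condition 2 passes from ${\cal X}$ to ${\cal Y}$ by Lemma 2.5.
\qed

\section{Linearizability of finite group actions}

From now on $\Gamma=G$ is a finite group, and a {\sl $G$-surface} is a $\Gamma$-surface in the geometric sense. It is {\sl linearizable} if it is equivariantly birational to $\P^2$ for some embedding $G\subset\PGL_3(\C)$. We write $\Dih_m$ for the dihedral group of order $2m$.

Besides $R(X)$ we use two invariants. The first is the Amitsur group of [3]. The second is an elementary relative of the invariants with which Hassett, Kresch and Tschinkel [12] treated Iskovskikh's example [16].

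\begin{dt}
Let $X$ be a $G$-surface.\hfill\break
1. For a subgroup $H\subset G$, let $\Am(X,H)$ be the quotient of $\Pic(X)^H$ by the classes of $H$-equivariant line bundles.\hfill\break
2. If $G$ is non-abelian and $\iota\in G$ is a central involution, let $\nu(X,\iota)$ be the number of $G$-invariant connected components of the fixed point set of $\iota$.
\end{dt}

The group $\Am(\P^2,H)$ has order $1$ or $3$, because the canonical bundle is equivariant. It vanishes iff $H$ lifts to $\GL_3(\C)$. This holds in particular if $H$ has a fixed point, or if its order is prime to $3$.

\begin{lm}
$\Am(X,H)$ and $\nu(X,\iota)$ are invariant under $G$-birational maps and under $G$-homotopy equivalences.
\end{lm}
\pf Blow up an orbit $Z$. The group $\Pic(X)^H$ gains the classes of the $H$-invariant exceptional divisors, which are equivariant. A line bundle on $X$ is equivariant iff its pull-back is. So $\Am$ does not change.

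Since $\iota$ is central, it fixes all points of $Z$ or none. In the second case its fixed point set does not change. If $Z$ consists of isolated fixed points of $\iota$, each of them is replaced by a fixed curve, and $\nu$ does not change. If $Z$ lies on fixed curves of $\iota$, these curves survive, and one new isolated fixed point appears over each point of $Z$. Such a point can be $G$-invariant only if $|Z|=1$. But at a fixed point of $G$ the tangent representation is faithful, hence irreducible, so $\iota$ acts as $-1$ and the point does not lie on a fixed curve. Again $\nu$ does not change.

A $G$-homotopy equivalence induces an equivariant bijection between the sets of components of the fixed point sets of $\iota$, so it preserves $\nu$. It also identifies the classes of topological $H$-equivariant line bundles. It remains to see that a holomorphic line bundle $L$ with $H$-invariant class has a holomorphic $H$-action as soon as it has a continuous one. The obstruction to the first lies in $H^2(H,\C^*)$, and the obstruction to the second is its image in $H^2(H,{\cal C}^0(X,\C^*))$. Since $X$ is simply connected,
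$${\cal C}^0(X,\C^*)/\C^*={\cal C}^0(X,\C)/\C$$
is a complex vector space and has no higher cohomology. So the map between the two groups is injective.
\qed

Recall that a finite subgroup of $\PGL_2(\C)$ either contains a Klein four-group, or is cyclic, or is $\Dih_m$ with $m\geq 3$ odd. Two matrices whose images generate a Klein four-group have commutator $-1$.

\begin{lm}
Let $U$ be a $2$-dimensional representation of $G$ and $L$ an equivariant line bundle on $\P(U)$. If $G$ acts faithfully on the total space of $L$, then this action is linearizable.
\end{lm}
\pf Twisting $L$ by an invariant divisor does not change the equivariant birational type of its total space. The greatest common divisor of the lengths of the orbits in $\P(U)$ is $2$ if the image of $G$ in $\PGL(U)$ contains a Klein four-group, and $1$ otherwise. So we may assume that $\deg L=-1$, or that $\deg L=0$ and the image contains a Klein four-group.

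In the first case $L={\cal O}(-1)\otimes\chi$ for a character $\chi$, and its total space is the blow up of the representation $U\otimes\chi$ at the origin. In the second case the total space is $\P(U)\times\chi$. Some commutator in $G$ acts on $U$ as $-1$, and it acts trivially on $\P(U)\times\chi$. This contradicts faithfulness.
\qed

\begin{lm}
Let a finite group $H$ act faithfully on $\P(U)\times\P(U')$, where $U$, $U'$ are irreducible $2$-dimensional representations. If $H$ embeds in $\GL_3(\C)$, then $H\simeq\Dih_m$ with $m\geq3$ odd, and the action is linearizable.
\end{lm}
\pf An involution in the commutator subgroup $H'$ would act on $U$ and $U'$ with determinant $1$, hence as $\pm1$, hence trivially on the surface. So $H'$ has odd order. Therefore the images of $H$ in $\PGL(U)$ and $\PGL(U')$ contain no Klein four-group. They are not cyclic, so they are $\Dih_a$ and $\Dih_b$ with $a,b\geq 3$ odd.

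Let $N\subset H$ be the subgroup which acts by rotations on both factors. It has odd order and index $2$ or $4$, and it projects onto $\Z/a$ and onto $\Z/b$.

Suppose the index is $4$. Then $H$ contains elements which are a reflection on one prescribed factor and a rotation on the other. Their commutators with $N$ generate $\Z/a\times\Z/b$, so $H=\Dih_a\times\Dih_b$. A faithful representation of this group has an irreducible summand of dimension $4$, or two of dimension $2$. This is excluded.

So the index is $2$, and the elements outside $N$ are involutions which invert $N$. In any representation of $H$, the non-trivial characters of $N$ occur in pairs $\chi\ne\chi^{-1}$. A faithful representation of dimension $3$ contains just one pair, so $N$ is cyclic and $H=\Dih_m$ with $m=|N|$.

In suitable affine coordinates $H$ is generated by
$$(x,y)\mapsto(\zeta^ix,\zeta^jy)\ ,\qquad (x,y)\mapsto(x^{-1},y^{-1})\ ,$$
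where $\zeta$ is a primitive $m$-th root of unity and $\gcd(i,j,m)=1$. A monomial birational change of coordinates commutes with the second generator and achieves $(i,j)=(1,0)$. Then $H$ acts on $(y-1)/(y+1)$ by a character. Its action on the $x$-line lifts to a representation, since $m$ is odd. Lemma 4.3 applies.
\qed

We can now give a criterion for linearizability.

\begin{pr}
A $G$-surface $Y$ is linearizable iff there is a faithful action of $G$ on $P=\P^2$ with the following properties.\hfill\break
(a) Every component of $R(Y)$ is $G$-invariant and equivariantly isometric to $A_{G/H}$, for some subgroup $H$ which has a fixed point in $P$.\hfill\break
(b) $\Am(Y,H)\simeq\Am(P,H)$ for all subgroups $H\subset G$.\hfill\break
(c) If $G$ is non-abelian, then $\nu(Y,\iota)=\nu(P,\iota)$ for all central involutions $\iota$.
\end{pr}
\pf Suppose that $Y$ is birational to $P$. Then (b) and (c) hold by Lemma 4.2. Let $\tilde Y$ dominate $Y$ and $P$. By Lemma 2.3 we have $R(\tilde Y)=\bigoplus_j A_{Z_j}$, where the $Z_j$ are the orbits blown up in $\tilde Y\to P$. The stabilizer of a point of $Z_j$ fixes its image in $P$. Since $R(Y)$ is an orthogonal summand of $R(\tilde Y)$, Theorem 2.1 gives (a).

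Conversely, assume (a), (b), (c). These properties pass to blow downs, so we may take $Y$ minimal. By (a) and Proposition 2.4 we have $K_Y^2\geq5$. If $Y=\P^2$ we are done. Otherwise Theorem 1.3.3 leaves the four cases below. We first record a consequence of (a).

\medskip
\noindent{\bf Claim:} {\sl If $R(Y)$ has a component $A_1$, then $P=\P(\C\oplus W)$ for a faithful $2$-dimensional representation $W$ of $G$, and $\Am(Y,H)=0$ for all $H$.}

\smallskip
Indeed, a subgroup of index $2$ fixes a point of $P$, so $G$ preserves a point or a line. The preimage of $G$ in ${\rm SL}_3(\C)$ is finite, so by complete reducibility $G$ fixes a point in either case. The last assertion follows from (b).

\medskip
\noindent 1. {\sl $Y=\F_n$, and $G$ acts trivially on $\Pic(Y)$.}

Let $\pi:Y\to\P^1$ be a ruling, $F$ the fibre class and $S$ the class of a section. The classes $2F=-\pi^*K_{\P^1}$ and $K_Y\in-2S+\Z F$ are equivariant, so $\Am(Y,G)$ is a $2$-group. By (b) it vanishes, and $G$ embeds in $\GL_3(\C)$.

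It follows that the base is $\P(U)$ for a representation $U$, and that $Y$ is the projectivization of the equivariant bundle $\pi_*{\cal O}(S)$. If $n>0$, the line subbundle of maximal degree is invariant, and it has an invariant complement by averaging. So $Y$ contains the total space of an equivariant line bundle, and Lemma 4.3 applies.

If $n=0$, then $Y=\P(U)\times\P(U')$. We apply Lemma 4.3 if one of the two representations is reducible, and Lemma 4.4 otherwise.

\medskip
\noindent 2. {\sl $Y=\P^1\times\P^1$, and $G$ exchanges the rulings.}

Here $R(Y)=A_1$, so the claim applies. The subgroup $G_0$ which preserves the rulings therefore acts through two representations $U$, $U'$. An element $g\in G\setminus G_0$ has the form $g(x,y)=(\varphi(y),\psi(x))$. It conjugates the images of $G_0$ in the automorphism groups of the two factors, so $U$ and $U'$ are both reducible or both irreducible.

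Suppose they are reducible. The fixed point set of $G_0$ is then a non-empty product $\Sigma\times\Sigma'$. The element $g$ preserves it, and $g^2$ acts trivially on it. So $G$ fixes $(x,\psi(x))$ for $x\in\Sigma$. Blowing up this point and contracting the two lines through it gives $\P^2$.

Suppose they are irreducible. By Lemma 4.4 we have $G_0=\Dih_m$ with $m\geq3$ odd. The commutator subgroup $\Z/m$ of $G_0$ is normal in $G$ and lies in ${\rm SL}(W)$, so it has exactly two eigenlines in $W$. The elements of $G$ which preserve both form an abelian normal subgroup. It has index $2$, because $G$ is non-abelian, so its order is $2m$. It contains a unique involution $\iota$, which is therefore central in $G$.

Since $G_0$ has trivial centre, $\iota$ exchanges the rulings. Its fixed point set is the graph of an automorphism of $\P^1$, so $\nu(Y,\iota)=1$. On the other hand $W$ is irreducible, so $\iota$ acts on $W$ as $-1$. Its fixed point set in $P$ consists of an invariant point and an invariant line, so $\nu(P,\iota)=2$. This contradicts (c).

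\medskip
\noindent 3. {\sl $Y$ is the del Pezzo surface of degree $6$, and $R(Y)=A_2\oplus A_1$.}

The claim applies again. The symmetry group of the hexagon of $(-1)$-curves is the Weyl group of $A_2\oplus A_1$. Since $G$ has no invariants in $A_2$, some element $\sigma\in G$ rotates the hexagon with order $3$. Contract three disjoint sides to the coordinate points of $\P^2$. After rescaling the coordinates, $\sigma$ permutes them cyclically, so $\sigma^3=1$. The kernel $T$ of the action of $G$ on the hexagon acts on this plane diagonally.

As $T$ is an abelian normal subgroup of $G\subset\GL(W)$, the element $\sigma$ permutes the isotypic summands of $T$ in $W$. There are at most two, so $\sigma$ preserves each and commutes with $T$. A non-trivial element $t\in T$ would thus have the form ${\rm diag}(1,\omega,\omega^2)$, with $\omega$ a primitive cube root of unity. The abelian group $\langle\sigma,t\rangle$ does not lift to $\GL_3(\C)$, so $\Am(Y,\langle\sigma,t\rangle)\neq0$, contrary to the claim.

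Hence $T=1$. So $\langle\sigma\rangle$ is normal in $G$, and the quotient is a $2$-group. The element $\sigma$ has exactly three fixed points in $Y$, all off the hexagon, and $G$ must fix one of them. Blow up this point. The fibres through it of the three conic fibrations become disjoint $(-1)$-curves, and contracting them gives a Hirzebruch surface. It still satisfies (a), (b), (c), because blowing up a fixed point does not change $R$. So 1 or 2 applies; minimality was not used there.

\medskip
\noindent 4. {\sl $Y$ is the del Pezzo surface of degree $5$, and $R(Y)=A_4$.}

Here ${\rm Aut}(Y)={\mathfrak S}_5$ is the Weyl group of $A_4$, and $G$ is a transitive subgroup. So $G$ is $\Z/5$, $\Dih_5$, the Frobenius group of order $20$, ${\mathfrak A}_5$ or ${\mathfrak S}_5$.

By (a), a subgroup of index $5$ has a fixed point in $P$, and hence embeds in $\GL_2(\C)$. This excludes the last two groups, because ${\mathfrak A}_4$ has no such embedding. The group of order $20$ would lift to $\GL_3(\C)$, but its faithful representations have dimension at least $4$. Hence $G\subset\Dih_5$.

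Let $\Dih_5$ act linearly on the plane as the symmetry group of a regular pentagon. Blow up the five vertices and contract the conic through them. We obtain a linearizable action of $\Dih_5$ on the del Pezzo surface of degree $5$. All subgroups $\Dih_5\subset{\mathfrak S}_5$ are conjugate, so $Y$ is linearizable.
\qed

\begin{co}
Let $X$ and $Y$ be $G$-homotopy equivalent $G$-surfaces. If $X$ is linearizable, so is $Y$.
\end{co}
\pf By Lemmas 2.5 and 4.2, the conditions (a), (b), (c) pass from $X$ to $Y$, with the same $P$.
\qed

\begin{thm}
Let a finite group $G$ act faithfully and holomorphically on two compact complex surfaces $X$ and $Y$, and suppose that there is an equivariant diffeomorphism $X\to Y$. If $X$ is rational and the action on $X$ is linearizable, then the same holds for $Y$.
\end{thm}
\pf By Theorem 1.1 the surface $Y$ is rational, so it is a $G$-surface. Apply Corollary 4.6.
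\qed

In Theorems 3.5 and 4.7 one cannot replace the diffeomorphism by a homeomorphism: Barlow's surface [2] is of general type, and by Freedman's theorem it is homeomorphic to a rational surface.

Diffeomorphic rational surfaces are deformation equivalent, and the same holds in the presence of a real structure [7]. For holomorphic actions this stronger conclusion is false.

\begin{pr}
There are two linearizable $\Z/7$-surfaces which are equivariantly diffeomorphic but not equivariantly deformation equivalent, even up to complex conjugation and automorphisms of $\Z/7$.
\end{pr}
\pf Let a generator act on $\C^2\subset\P^2$ by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$. The three fixed points have weights $(1,-1)$, $(1,2)$ and $(-1,-2)$. Blowing up a fixed point with weights $(a,b)$, $a\ne b$, replaces it by two fixed points with weights $(a,b-a)$ and $(b,a-b)$.

Blow up the first two points. Over the origin we get fixed points $q_\pm$ with weights $\pm(1,-2)$. Let $X_\pm$ be the further blow up of $q_\pm$. The weights, as unordered pairs modulo $7$, are
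$$\begin{array}{ll}
X_+:&(1,1),\ (-1,-2),\ (2,-1),\ (-1,2),\ (1,-3),\ (-2,3)\\
X_-:&(1,1),\ (-1,-2),\ (2,-1),\ (1,-2),\ (-1,3),\ (2,-3)\ .
\end{array}$$
These lists are deformation invariants. Conjugation and automorphisms of $\Z/7$ multiply all weights by a unit. Each list contains just one pair with equal entries, so only the unit $1$ could match them. But the pair $\{2,-1\}$ occurs twice in the first list and once in the second.

In the coordinates $(z,\bar w)$ the group acts by scalars, so it commutes with the corresponding unitary group ${\rm U}(2)$. This connected group contains $s(z,w)=(\bar w,\bar z)$. A path from $s$ to the identity, applied on concentric spheres, gives an equivariant diffeomorphism of $\P^2$ which equals $s$ near the origin and the identity outside a ball. Since $s$ is antiholomorphic, this diffeomorphism lifts to the blow up of the first two points, where it exchanges $q_+$ and $q_-$. The lift is antiholomorphic near $q_\pm$, so it lifts again to an equivariant diffeomorphism $X_+\to X_-$.
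\qed

\noindent{\bf Remark:} The $\Gamma$-lattice $A_Z$ determines the $\Gamma$-set $Z$. For $|Z|=2$ this is clear. For $|Z|\geq3$ the shortest vectors of the dual lattice form two orbits, each isomorphic to $Z$. Hence Lemma 2.3 and Theorem 2.1, together with the Picard number, show that the formal difference between the orbits blown up and blown down by a birational map $X\dashrightarrow Y$ depends only on $X$ and $Y$. This recovers, in characteristic $0$, a theorem which Lin, Shinder and Zimmermann proved by means of Sarkisov links [17].

\vspace{0.8cm}
\parindent0cm
\centerline{\Large\bf Bibliography}
\vspace{0.5cm}

1. Auel, A., Bernardara, M.: {\it Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, Proc. London Math. Soc. 117, 1-64 (2018)

2. Barlow, R.: {\it A simply connected surface of general type with $p_g=0$}, Invent. Math. 79, 293-301 (1985)

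3. Blanc, J., Cheltsov, I., Duncan, A., Prokhorov, Yu.: {\it Finite quasisimple groups acting on rationally connected threefolds}, Math. Proc. Cambridge Philos. Soc. 174 (2023)

4. Chen, W.: {\it $G$-minimality and invariant negative spheres in $G$-Hirzebruch surfaces}, J. Topology 8 (2015)

5. Chen, W., Li, T.-J., Wu, W.: {\it Symplectic rational $G$-surfaces and equivariant symplectic cones}, J. Diff. Geom. 119 (2021)

6. Clemens, C. H., Griffiths, P. A.: {\it The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95, 281-356 (1972)

7. Degtyarev, A., Kharlamov, V.: {\it Real rational surfaces are quasi-simple}, J. Reine Angew. Math. 551, 87-99 (2002)

8. Dolgachev, I. V., Iskovskikh, V. A.: {\it Finite subgroups of the plane Cremona group}, in: Algebra, Arithmetic, and Geometry I, Progr. Math. 269, 443-548 (2009)

9. Eichler, M.: {\it Note zur Theorie der Kristallgitter}, Math. Ann. 125, 51-55 (1952); see also [13]

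10. Elagin, A., Schneider, J., Shinder, E.: {\it Atomic decompositions for derived categories of $G$-surfaces}, Preprint (2025)

11. Friedman, R., Qin, Z.: {\it On complex surfaces diffeomorphic to rational surfaces}, Invent. Math. 120, 81-117 (1995)

12. Hassett, B., Kresch, A., Tschinkel, Yu.: {\it Symbols and equivariant birational geometry in small dimensions}, in: Rationality of Varieties, Progr. Math. 342 (2021)

13. Kneser, M.: {\it Zur Theorie der Kristallgitter}, Math. Ann. 127, 105-106 (1954)

14. Iskovskikh, V. A.: {\it Minimal models of rational surfaces over arbitrary fields}, Math. USSR Izv. 14, 17-39 (1980)

15. Iskovskikh, V. A.: {\it Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51, 585-652 (1996)

16. Iskovskikh, V. A.: {\it Two non-conjugate embeddings of $S_3\times\Z_2$ into the Cremona group II}, Adv. Stud. Pure Math. 50, 251-267 (2008)

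17. Lin, H.-Y., Shinder, E., Zimmermann, S.: {\it Factorization centers in dimension 2 and the Grothendieck ring of varieties}, Algebraic Geometry 10 (2023)

18. Manin, Yu. I.: {\it Cubic forms}, 2nd edition, North-Holland (1986)

19. Milnor, J., Husemoller, D.: {\it Symmetric bilinear forms}, Springer Verlag (1973)

20. Okonek, Ch., Teleman, A.: {\it Seiberg-Witten invariants and rationality of complex surfaces}, arXiv preprint (May 1995)

21. Pinardin, A., Sarikyan, A., Yasinsky, E.: {\it Linearization problem for finite subgroups of the plane Cremona group}, Preprint (2024)

22. Witten, E.: {\it Monopoles and four-manifolds}, Math. Res. Lett. 1, 769-796 (1994)

23. Wu, J.: {\it On the symplectic deformation invariance of Kodaira dimension for threefolds}, arXiv:2611.37066 (2026)

\end{document}
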